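\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\oY}{\overline{\mathcal{Y}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\UU}{\mathsf{U}}
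\newcommand{\LL}{\mathsf{L}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\TU}{\mathsf{TU}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\rk}{\mathsf{rk}}

\title{Quiver Linking/Unlinking using Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linking and unlinking are operations on quivers which come from the knots-quivers correspondence and preserve generating series. Van Garderen categorified them by a filtration and a chain complex of modules over the Cohomological Hall Algebra. In this paper we give a short proof of his theorems, for arbitrary finite quivers. It rests on two interpolation formulas for symmetric polynomials: one splits the filtration, and the other gives the differential in a form which is visibly exact.
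\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An identity between generating series often reflects a relation between the spaces being counted. The knots-quivers correspondence \cite{KRSS19} has produced many such identities for the series
\[
 \bbA_Q(x,q)=\sum_{\delta\in\N Q_0}\sum_{n\in\bbZ}\dim\cH^n_{Q,\delta}\cdot(-q^{1/2})^n x^\delta,
\]
where $\cH_Q$ is the \emph{Cohomological Hall Algebra} (CoHA) of a quiver $Q$, built in \cite{KS11} from the moduli stacks $\cM_\delta(Q)$ of representations. In particular, Ekholm--Kucharski--Longhi \cite{EKL20} define an \emph{unlinking} $Q^\UU$ and a \emph{linking} $Q^\LL$. These remove or insert a two-cycle between vertices $0,1$ at the cost of a new vertex $\star$, and satisfy
\begin{equation}\label{eq:EKL}
 \bbA_{Q^\UU}|_{x_\star=x_0x_1}=\bbA_Q=\bbA_{Q^\LL}|_{x_\star=q^{-1/2}x_0x_1}.
\end{equation}

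Van Garderen \cite{vG24} lifted both identities to $\cH_Q$-modules. His proof, the only one we know of, uses the Borel--Moore homology of singular rank loci in two families of stacks, duality and base change on these stacks, and a basis theorem for the equivariant cohomology of Grassmannians.

Our aim is to prove the four main theorems of \cite{vG24} without these tools. Beyond elementary facts about quotient stacks, we use only the description of $\cH_Q$ by symmetric polynomials. The statements, the moduli spaces and the maps between them are all due to van Garderen. We also recover his filtration and his differential, see Remarks~\ref{rem:filt} and~\ref{rem:diff}.

\subsection{Unlinking}
Suppose that $Q$ contains arrows $c\colon0\to1$ and $d\colon1\to0$, and let $\cS_{\delta,\ell}\subset\cM_\delta(Q)$ be the locus where $d$ acts with rank $\ell$. The substitution $x_\star=x_0x_1$ corresponds to a map $u\colon\N Q_0^\UU\to\N Q_0$.

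\begin{introthm}[Proposition~\ref{prop:stratum}, Theorem~\ref{thm:decomp}]\label{thm:A}
For every $\eps\in\N Q_0^\UU$ there is a homotopy equivalence $\cM_\eps(Q^\UU)\to\cS_{u(\eps),\eps_\star}$. Restriction to these strata filters $\cH_{Q,\delta}$, and gives a $\bbZ$-graded decomposition
\[
 \cH_{Q,\delta}\cong\bigoplus_{u(\eps)=\delta}\cH_{Q^\UU,\eps}.
\]
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:ideals}]\label{thm:B}
These filtrations assemble into a chain of graded right ideals $\cH_Q=\cR_0\supset\cR_1\supset\cdots$, two-sided if $Q$ is symmetric, with a $\bbZ\times\N Q_0$-graded isomorphism $\bigoplus_p\cR_p/\cR_{p+1}\cong\cH_{Q^\UU}$. Thus $\cH_{Q^\UU}$ is a graded right $\cH_Q$-module.
\end{introthm}

The model for our proof is the decomposition $\bbQ[x,y]=(x-y)\bbQ[x,y]\oplus\bbQ[x]$. Restriction to a stratum sets some variables at the vertex $0$ equal to variables at the vertex $1$. It is undone by the sum \eqref{eq:Phi}, in which a single term survives the substitution. The ideals are given by a vanishing condition, which the product preserves term by term.

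The polynomial algebra here has a long history. Pragacz studied the kernels of these substitutions and identified them with the classes supported on degeneracy loci, see \cite[\S1]{Pra96}. Proposition~\ref{prop:interp} is a form of the structure theorem for the CoHA of the $A_2$ quiver, announced in \cite{KS11} and proved by Rim\'anyi \cite{Rim13}, also by means of restriction maps. The sum \eqref{eq:Phi} is up to sign a triple product in that algebra, and is close to Sylvester's double sums and symmetric interpolation \cite{CL96,KSV17}. Filtering by substitutions is moreover a standard technique for shuffle algebras. We prove what we need directly.

\subsection{Linking}
Now let $0,1$ be any two distinct vertices of $Q$. Adding a two-cycle between them gives a quiver $Q^\TT$, whose unlinking is denoted $Q^\TU$. Both have stacks of $k$-framed representations, $\oX^{(k)}_\delta$ and $\oY^{(k)}_\eps$, with shifted cohomologies $\oH^{(k)}_{Q^\TT}$ and $\oH^{(k)}_{Q^\TU}$. The former stacks are homotopy equivalent to the moduli stacks of $Q^\LL$ (Proposition~\ref{prop:framed}). We regrade $\cH_{Q^\LL}$ according to the substitution in \eqref{eq:EKL}.

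\begin{introthm}[Theorem~\ref{thm:complex}]\label{thm:C}
There is a chain complex of $\bbZ\times\N Q_0$-graded vector spaces
\[
 0\leftarrow\oH^{(0)}_{Q^\TT}\xleftarrow{\ \dd\ }\oH^{(1)}_{Q^\TT}[1]\xleftarrow{\ \dd\ }\oH^{(2)}_{Q^\TT}[2]\xleftarrow{\ \dd\ }\cdots
\]
whose underlying space is isomorphic to $\cH_{Q^\LL}$, and whose only homology is $\cH_Q$ in degree $0$.
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:module}]\label{thm:D}
The natural action of $\cH_Q$ on the spaces $\oH^{(k)}_{Q^\TU}$ commutes with $\dd$. It turns $(\cH_{Q^\LL},\dd)\cong(\oH_{Q^\TT},\dd)\cong(\oH_{Q^\TU},\dd)$ into complexes of graded $\cH_Q$-modules quasi-isomorphic to the free module $\cH_Q$.
\end{introthm}

As in \cite{vG24}, modules are graded by $\bbZ\times\N Q_0$ if $Q$ is symmetric and by $\N Q_0$ in general.

We keep van Garderen's idea of defining the differential on $\oH_{Q^\TU}$. To get there we tensor the unlinking isomorphism with an identity map, so no second stratification is needed. The differential is Lagrange interpolation at zero. After multiplication by a Vandermonde determinant it becomes a Koszul differential, which is exact because the Lagrange weights sum to $1$. This step is suggested by the description of the cohomology of Grassmannians by exterior powers, due to Gatto, Santiago, Laksov and Thorup \cite{GS07,LT09}.

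\subsection{Further questions}
It is asked in \cite{vG24} whether these results extend to quivers with potential. Our method depends on the cohomology being a polynomial ring, so the original geometric approach may be better suited to that problem.

A different categorification of \eqref{eq:EKL}, by quadratic algebras, is given in \cite{DFKR26}. Setting variables equal also plays a role there, on the dual spaces. We do not know whether the formulas below lead to the duality between the two pictures proposed in \cite{vG24}.

\section{Preliminaries}

\subsection{Quiver moduli}
Let $Q=(Q_0,Q_1)$ be a finite quiver. For $\delta\in\N Q_0$ the group $\GL_\delta=\prod_i\GL_{\delta_i}(\C)$ acts on $R_\delta(Q)=\prod_{a\colon i\to j}\mathrm{Hom}(\C^{\delta_i},\C^{\delta_j})$, and we put
\[
 \cM_\delta(Q)=[R_\delta(Q)/\GL_\delta],\qquad \chi_Q(\delta)=\dim\GL_\delta-\dim R_\delta(Q).
\]
Thus $\chi_Q(\delta)$ is the Euler pairing of $\delta$ with itself. We call $Q$ \emph{symmetric} if its adjacency matrix is.

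Fix distinct vertices $0,1$, and let $e\in\N Q_0$ be the sum of their basis vectors. Put $[i]=\{i,\star\}$ for $i=0,1$ and $[i]=\{i\}$ otherwise. Let $\widetilde Q$ be the quiver on $Q_0\sqcup\{\star\}$ in which every arrow $i\to j$ of $Q$ is replaced by one arrow $i'\to j'$ for each $(i',j')\in[i]\times[j]$. We write its dimension vectors as $\eps=(\eta,\ell)\in\N Q_0\times\N$ and set $u(\eps)=\eta+\ell e$. Block matrices for the decompositions $\C^{\eta_i}\oplus\C^\ell$ at $i=0,1$ give
\begin{equation}\label{eq:blocks}
 R_\eps(\widetilde Q)=R_{u(\eps)}(Q),\qquad \GL_\eps\subset\GL_{u(\eps)},
\end{equation}
compatibly with the actions. All our homotopy equivalences come from one standard observation.

\begin{lem}\label{lem:orbit}
Let $\pi\colon E\to O$ be an equivariant map of varieties for a linear algebraic group $G$ acting transitively on $O$. Suppose that the fibre $F$ over $o\in O$ is an affine space, and that the stabiliser $P$ of $o$ has Levi subgroup $L$. Then any $L$-equivariant map from an affine space $F'$ to $F$ induces a homotopy equivalence $[F'/L]\to[E/G]$.
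\end{lem}
\begin{proof}
Transitivity gives $[E/G]=[F/P]$, and $F'$, $F$ and $P/L$ are contractible.
\end{proof}

\subsection{Cohomologies and CoHA}
An \emph{alphabet} is a finite set of indeterminates, each of degree $2$. We write $A+a$ and $A-a$ for adding and removing an element, and
\[
 \rr(A,B)=\prod_{a\in A,\ b\in B}(a-b).
\]
Let $\Lambda_n$ be the ring of symmetric polynomials over $\bbQ$ in $n$ variables. Taking the Chern roots $X_i$ of the tautological bundle at each vertex identifies $\rH^\bullet(\cM_\delta(Q),\bbQ)=\rH^\bullet(B\GL_\delta,\bbQ)$ with $\Lambda_\delta=\bigotimes_i\Lambda_{\delta_i}$. The CoHA is
\[
 \cH_Q=\bigoplus_\delta\cH_{Q,\delta},\qquad \cH_{Q,\delta}=\Lambda_\delta[-\chi_Q(\delta)],
\]
where $[-m]$ raises degrees by $m$. By \cite[Theorem 2]{KS11}, the product of $f\in\Lambda_{\delta^1}$ and $g\in\Lambda_{\delta^2}$ is
\begin{equation}\label{eq:shuffle}
 f\cdot g=\sum f\big((X^1_i)_i\big)\,g\big((X^2_i)_i\big)\,
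 \frac{\prod_{a\colon i\to j}\rr(X^2_j,X^1_i)}{\prod_{i}\rr(X^2_i,X^1_i)},
\end{equation}
summed over all partitions $X_i=X_i^1\sqcup X_i^2$ with $|X^1_i|=\delta^1_i$. If $Q$ is symmetric, this product respects the $\bbZ$-grading and satisfies $f\cdot g=\pm g\cdot f$. Sums of this shape have no poles, for a familiar reason.

\begin{lem}\label{lem:poly}
Let $P(A,S)$ be a polynomial, possibly involving further variables, which is symmetric in each of two alphabets of fixed sizes. Then $\sum_{X=A\sqcup S}P(A,S)/\rr(A,S)$ is a polynomial, symmetric in $X$.
\end{lem}
\begin{proof}
The sum is symmetric. Its product with the Vandermonde determinant of $X$ is therefore an alternating polynomial, and so is divisible by that determinant.
\end{proof}

\section{Unlinking}

In this section $Q$ contains a two-cycle $c\colon0\to1$, $d\colon1\to0$, and $Q^\circ$ is $Q$ with these two arrows deleted.

\subsection{The unlinked quiver}
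The definition in \cite{EKL20,vG24} can be phrased as follows.

\begin{defn}
The \emph{unlinking} $Q^\UU$ is the quiver $\widetilde{Q^\circ}$ with one extra loop at $\star$.
\end{defn}

Throughout the section we write $\eps=(\eta,\ell)$ and $\delta=u(\eps)$. For fixed $\delta$, the possible $\eps$ correspond to the integers $0\le\ell\le\mu=\min(\delta_0,\delta_1)$. We have
\begin{equation}\label{eq:eulerU}
 \chi_{Q^\UU}(\eps)=\chi_Q(\delta)+2\eta_0\eta_1.
\end{equation}
Indeed, by \eqref{eq:blocks} the arrows of $Q^\circ$ and the vertices in $Q_0\setminus\{0,1\}$ contribute equally to both forms. What remains is $\eta_0^2+\eta_1^2+\ell^2-\ell^2$ for $Q^\UU$, and $(\delta_0-\delta_1)^2=(\eta_0-\eta_1)^2$ for $Q$.

\subsection{Stratification}
A point of $R_\eps(Q^\UU)$ is a pair $(\rho,t)\in R_\delta(Q^\circ)\times\mathrm{End}(\C^\ell)$. We extend $\rho$ to $Q$ by setting $\rho_c=0\oplus t$ and $\rho_d=0\oplus I_\ell$.

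\begin{prop}\label{prop:stratum}
This defines a homotopy equivalence $\cM_\eps(Q^\UU)\to\cS_{\delta,\ell}=[\{\rk\rho_d=\ell\}/\GL_\delta]$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:orbit} to the map $\rho\mapsto\rho_d$ onto the matrices of rank $\ell$. The stabiliser of $0\oplus I_\ell$ is given by $g_0=\blk{*}{0}{*}{h}$ and $g_1=\blk{*}{*}{0}{h}$ with $h\in\GL_\ell$, and has Levi subgroup $\GL_\eps$.
\end{proof}

\subsection{Relating stratification and unlinking}
Write $X=X_0$ and $Y=X_1$, and suppress the alphabets at the other vertices of $Q$. Pullback along $\cM_\eps(Q^\UU)\to\cM_\delta(Q)$ is induced by $\GL_\eps\subset\GL_\delta$, so it is the substitution
\[
 \sigma_\ell\colon\Lambda_\delta\to\Lambda_\eps,\qquad(\sigma_\ell f)(X',Y',W)=f(X'\sqcup W,\ Y'\sqcup W),
\]
where $X',Y',W$ are the alphabets at $0,1,\star$. Put $F_\ell=\ker\sigma_{\ell+1}$, with $F_\ell=\Lambda_\delta$ for $\ell\ge\mu$ and $F_\ell=0$ for $\ell<0$.

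For $\ell<\mu$ we obtain $\sigma_{\ell+1}f$ from $\sigma_\ell f$ by equating a variable of $X'$ with one of $Y'$. By symmetry, $f$ therefore lies in $F_\ell$ if and only if $\rr(X',Y')$ divides $\sigma_\ell f$. This also holds for $\ell=\mu$, where $\rr(X',Y')=1$. Hence there is a map
\[
 \tau_\ell\colon F_\ell\to\Lambda_\eps,\qquad \tau_\ell f=\sigma_\ell f/\rr(X',Y'),\qquad\text{with kernel }F_{\ell-1}.
\]
In the other direction, for $g\in\Lambda_\eps$ we define
\begin{equation}\label{eq:Phi}
 (\Phi_\ell g)(X,Y)=\sum_{\substack{X=A\sqcup S,\ Y=B\sqcup T\\ |S|=|T|=\ell}}
 g(A,B,S)\ \rr(A,B)\ \frac{\rr(A,T)\,\rr(B,S)}{\rr(A,S)\,\rr(B,T)}.
\end{equation}
This lies in $\Lambda_\delta$ by Lemma~\ref{lem:poly}, applied to $X$ and then to $Y$. The map $\Phi_\ell$ raises degrees by $2\eta_0\eta_1$. None of these maps depends on the arrows of $Q$.

\begin{prop}\label{prop:interp}
The map $\Phi_\ell$ is a section of $\tau_\ell$. Hence $\tau_\ell$ identifies $F_\ell/F_{\ell-1}$ with $\Lambda_\eps$, and the $\Phi_\ell$ sum to an isomorphism
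\[
 \Phi\colon\bigoplus_{\eta+\ell e=\delta}\Lambda_\eta\otimes\Lambda_\ell\xrightarrow{\ \sim\ }\Lambda_\delta.
\]
\end{prop}
\begin{proof}
Substitute $X=X'\sqcup W$ and $Y=Y'\sqcup W$ in \eqref{eq:Phi}. No denominator vanishes. Each numerator is divisible by $\rr(A,Y)$ and by $\rr(B,X)$, so it vanishes if $A$ or $B$ meets $W$. Only the term $S=T=W$ is left, and its fraction equals $1$. Thus $\sigma_\ell\Phi_\ell g=\rr(X',Y')\,g$, which says that $\Phi_\ell g\in F_\ell$ and $\tau_\ell\Phi_\ell g=g$.
\end{proof}

By \eqref{eq:eulerU}, the degree of $\Phi_\ell$ is exactly the difference between the shifts in the two CoHAs. This proves the following.

\begin{thm}\label{thm:decomp}
The map $\Phi$ is a $\bbZ$-graded isomorphism $\bigoplus_{u(\eps)=\delta}\cH_{Q^\UU,\eps}\to\cH_{Q,\delta}$ which splits the filtration $F_\bullet$. \qed
\end{thm}

\subsection{Filtration by ideals}
Let $\cR_p\subset\cH_Q$ be the graded subspace whose component of dimension $\delta$ is $F_{\delta_1-p}$. If we allow the alphabets $X$ and $Y$ to overlap, the definition reads
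\begin{equation}\label{eq:vanish}
 f\in\cR_p\quad\Longleftrightarrow\quad f(X,Y)=0\ \text{ whenever }\ |Y\setminus X|<p.
\end{equation}

\begin{thm}\label{thm:ideals}
The subspaces $\cH_Q=\cR_0\supset\cR_1\supset\cdots$ are right ideals, and are two-sided if $Q$ is symmetric. The maps $\tau_\ell$ induce a $\bbZ\times\N Q_0$-graded isomorphism $\bigoplus_p\cR_p/\cR_{p+1}\cong\cH_{Q^\UU}$.
\end{thm}
\begin{proof}
Let $f\in\cR_p$, and evaluate \eqref{eq:shuffle} at alphabets with $|Y\setminus X|<p$. Again no denominator vanishes. The arrow $d$ contributes the factor $\rr(X^2,Y^1)$, which kills every term in which $Y^1$ meets $X^2$. In the other terms $Y^1\setminus X^1\subset Y\setminus X$, so $f(X^1,Y^1)=0$ by \eqref{eq:vanish}. Hence $f\cdot g\in\cR_p$, and for symmetric $Q$ also $g\cdot f=\pm f\cdot g\in\cR_p$. The last claim follows from Proposition~\ref{prop:interp} and \eqref{eq:eulerU}.
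\end{proof}

\begin{rem}\label{rem:filt}
The following comparison is not needed for the proofs. In \cite{vG24} the filtration is by the classes $F'_\ell$ supported on $\{\rk\rho_d\le\ell\}$. Clearly $F'_\ell\subset F_\ell$, with equality for $\ell=\mu$. On $\{\rk\rho_d\ge\ell\}$, a class $f\in F'_\ell$ is the pushforward of a class $g$ on $\cS_{\delta,\ell}$. The normal bundle $\mathrm{Hom}(\ker\rho_d,\operatorname{coker}\rho_d)$ has Euler class $\rr(X',Y')$, so $g=\tau_\ell f$. It follows that $F'_\ell\cap F_{\ell-1}=F'_{\ell-1}$. By descending induction the two filtrations agree, as do the identifications of their subquotients.
\end{rem}

\section{Linking}

In this section $Q$ is any finite quiver with distinct vertices $0,1$.

\subsection{The linked quiver}
We again use the quiver $\widetilde Q$ to state the definitions of \cite{EKL20,vG24}.

\begin{defn}
The \emph{linking} $Q^\LL$ is $\widetilde Q$ with extra arrows $\alpha\colon0\to1$ and $\beta\colon1\to0$. The quiver $Q^\TT$ is $Q$ with extra arrows $c\colon0\to1$ and $d\colon1\to0$. Its unlinking $Q^\TU$ is $\widetilde Q$ with an extra loop at $\star$.
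\end{defn}

Let $\delta=\gamma+ke$ with $\gamma\in\N Q_0$. From \eqref{eq:blocks} and $\delta_0-\delta_1=\gamma_0-\gamma_1$ we get
\begin{equation}\label{eq:eulerL}
 \chi_{Q^\LL}((\gamma,k))=\chi_{Q^\TT}(\delta)+k^2.
\end{equation}
We regrade $\cH_{Q^\LL}$ by replacing each summand with $\cH_{Q^\LL,(\gamma,k)}[k]$, placed in dimension $\gamma+ke$ and in homological degree $k$.

\subsection{Framed two-cycles}
The framed moduli stacks of $Q^\TT$ and their shifted cohomologies are
\begin{align*}
 \oX^{(k)}_\delta&=\big[\{(\rho,\varphi)\in R_\delta(Q^\TT)\times\mathrm{Hom}(\C^{\delta_0},\C^k)\mid\rk(\varphi\rho_d)=k\}\,/\,(\GL_\delta\times\GL_k)\big],\\
 \oH^{(k)}_{Q^\TT}&=\bigoplus_\delta\rH^\bullet(\oX^{(k)}_\delta)[-\chi_{Q^\TT}(\delta)-k^2].
\end{align*}
The stack is empty unless $\delta=\gamma+ke$ for some $\gamma\in\N Q_0$. In that case a point of $R_{(\gamma,k)}(Q^\LL)$ consists of $\rho\in R_\delta(Q)$ and two matrices $\rho_\alpha,\rho_\beta$. We set $\rho_c=\rho_\alpha\oplus0$ and $\rho_d=\rho_\beta\oplus I_k$, and take for $\varphi$ the projection $\pr$ onto the last $k$ coordinates.

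\begin{prop}\label{prop:framed}
This defines a homotopy equivalence $\cM_{(\gamma,k)}(Q^\LL)\to\oX^{(k)}_{\gamma+ke}$, and hence a graded isomorphism $\bigoplus_\gamma\cH_{Q^\LL,(\gamma,k)}\cong\oH^{(k)}_{Q^\TT}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:orbit} to the map $(\rho,\varphi)\mapsto(\varphi,\varphi\rho_d)$ onto pairs of surjections to $\C^k$. The fibre over $(\pr,\pr)$ is cut out by affine linear equations. The stabiliser consists of the $(g,h)$ with $g_0$ and $g_1$ of the form $\blk{*}{*}{0}{h}$, and has Levi subgroup $\GL_{(\gamma,k)}$. The shifts agree by \eqref{eq:eulerL}.
\end{proof}

\subsection{Unlinking the two-cycle}
For $Q^\TU$ and $\eps=(\eta,n)$ the corresponding objects are
\begin{align*}
 \oY^{(k)}_\eps&=\big[\{(\rho,\varphi)\in R_\eps(Q^\TU)\times\mathrm{Hom}(\C^n,\C^k)\mid\rk\varphi=k\}\,/\,(\GL_\eps\times\GL_k)\big],\\
 \oH^{(k)}_{Q^\TU}&=\bigoplus_\eps\rH^\bullet(\oY^{(k)}_\eps)[-\chi_{Q^\TU}(\eps)-k^2],
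\end{align*}
graded over $\N Q_0$ by $u(\eps)$. The stack is empty for $n<k$. For $n\ge k$ the stabiliser of $\varphi=\pr$ has Levi subgroup $\GL_\eta\times\GL_{n-k}\times\GL_k$. Lemma~\ref{lem:orbit}, applied to $(\rho,\varphi)\mapsto\varphi$ with $F'=F$, therefore gives
\begin{equation}\label{eq:HY}
 \rH^\bullet(\oY^{(k)}_{(\eta,n)})=\Lambda_\eta\otimes\Lambda_{n-k}\otimes\Lambda_k.
\end{equation}

\begin{prop}\label{prop:TU}
There is a $\bbZ\times\N Q_0$-graded isomorphism $\oH^{(k)}_{Q^\TU}\cong\oH^{(k)}_{Q^\TT}$.
\end{prop}
\begin{proof}
In dimension $\gamma+ke$, write $n=\ell+k$ and take
\[
 \Phi\otimes\id\colon\bigoplus_{\eta+\ell e=\gamma}\Lambda_\eta\otimes\Lambda_\ell\otimes\Lambda_k\longrightarrow\Lambda_\gamma\otimes\Lambda_k=\rH^\bullet(\oX^{(k)}_{\gamma+ke}).
\]
This is an isomorphism by Proposition~\ref{prop:interp}, and it respects the shifts by \eqref{eq:eulerU} for $Q^\TT$.
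\end{proof}

\subsection{A chain differential}
Fix an alphabet $W$ of size $n$. For $0\le k\le n$ let
\[
 K_{n,k}=(\Lambda_{n-k}\otimes\Lambda_k)[k-k^2],\qquad K_n=\bigoplus_kK_{n,k}.
\]
We write elements of $K_{n,k}$ as $g(V;Z)$ with $W=V\sqcup Z$ and $|Z|=k$, which makes $K_n$ a $\Lambda_n$-module. Define $\dd\colon K_{n,k+1}\to K_{n,k}$ and $\hh\colon K_{n,k-1}\to K_{n,k}$ by
\begin{align}
 (\dd g)(V;Z)&=\Big(\prod_{z\in Z}z\Big)\sum_{v\in V}g(V-v;Z+v)\prod_{v'\in V-v}\frac{v'}{v'-v},\label{eq:d}\\
 (\hh g)(V;Z)&=\sum_{z\in Z}\frac{g(V+z;Z-z)}{\rr(Z-z,z)}.\label{eq:h}
\end{align}
Both expressions are polynomials by Lemma~\ref{lem:poly}. Both maps are $\Lambda_n$-linear, since $g$ is always evaluated on a partition of $W$. Before shifting they have degrees $2k$ and $-2(k-1)$, so after shifting they have degree $0$.

\begin{lem}\label{lem:koszul}
If $n>0$, then $\dd^2=0$ and $\dd\hh+\hh\dd=\id$ on $K_n$.
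\end{lem}
\begin{proof}
Put $\Delta(z_1,\dots,z_k)=\prod_{i<j}(z_j-z_i)$. An element $g\in K_{n,k}$ is determined by the alternating function on $W^k$ given by
\[
 g^\Delta(z_1,\dots,z_k)=\Delta(z_1,\dots,z_k)\,g(W\setminus Z;Z),\qquad Z=\{z_1,\dots,z_k\},
\]
and by zero when two arguments coincide. Let $\lambda_w=\prod_{w'\in W-w}w'/(w'-w)$. Lagrange's formula for the constant polynomial $1$, evaluated at zero, says that $\sum_{w\in W}\lambda_w=1$. We have
\[
 \Delta(z_1,\dots,z_k)=(-1)^{i-1}\,\rr(Z-z_i,z_i)\,\Delta(z_1,\dots,\widehat{z_i},\dots,z_k),
\]
and in particular $\Delta(v,z_1,\dots,z_k)=\rr(Z,v)\Delta(z_1,\dots,z_k)$. Multiplying \eqref{eq:d} and \eqref{eq:h} by $\Delta$ thus gives
\begin{align*}
 (\dd g)^\Delta(z_1,\dots,z_k)&=\sum_{w\in W}\lambda_w\,g^\Delta(w,z_1,\dots,z_k),\\
 (\hh g)^\Delta(z_1,\dots,z_k)&=\sum_{i=1}^k(-1)^{i-1}g^\Delta(z_1,\dots,\widehat{z_i},\dots,z_k).
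\end{align*}
Now $\dd^2=0$ because $g^\Delta$ is alternating. In $(\dd\hh g)^\Delta$, the terms which omit some $z_i$ add up to $-(\hh\dd g)^\Delta$, and those which omit $w$ add up to $\sum_w\lambda_wg^\Delta=g^\Delta$.
\end{proof}

Put $\oH_{Q^\TT}=\bigoplus_k\oH^{(k)}_{Q^\TT}[k]$ and $\oH_{Q^\TU}=\bigoplus_k\oH^{(k)}_{Q^\TU}[k]$, with homological degree $k$. The space $M_n=\bigoplus_\eta\cH_{Q^\TU,(\eta,n)}$ is a $\Lambda_n$-module through its alphabet $W$ at $\star$. With the shifts included, \eqref{eq:HY} reads
\begin{equation}\label{eq:tensor}
 \oH_{Q^\TU}=\bigoplus_{n\ge0}K_n\otimes_{\Lambda_n}M_n.
\end{equation}
We give this space the differential $\dd\otimes\id$, again denoted $\dd$, and transfer it to $\oH_{Q^\TT}$ and $\cH_{Q^\LL}$ by Propositions~\ref{prop:TU} and~\ref{prop:framed}.

\begin{thm}\label{thm:complex}
The complexes $(\cH_{Q^\LL},\dd)\cong(\oH_{Q^\TT},\dd)\cong(\oH_{Q^\TU},\dd)$ of $\bbZ\times\N Q_0$-graded vector spaces are the direct sum of $\cH_Q$, in homological degree $0$, and a contractible complex.
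\end{thm}
\begin{proof}
We have $K_0=\bbQ$, and $M_0=\cH_Q$ because deleting $\star$ from $Q^\TU$ leaves $Q$. The summands of \eqref{eq:tensor} with $n>0$ are contracted by $\hh\otimes\id$.
\end{proof}

\begin{rem}\label{rem:diff}
Up to a shift, $K_{n,k}$ is the $\GL_n$-equivariant cohomology of a Grassmannian, and the elementary symmetric polynomials $c_i(Z)$ are the Chern classes of its quotient bundle. Suppose $g\in K_{n,k+1}$ is a product of at most $n-k-1$ of these classes. Then $g(Z+v)$ has degree less than $|V|$ in $v$, so Lagrange's formula turns \eqref{eq:d} into $\dd g=c_k\cdot g|_{c_{k+1}=0}$. This is the rule by which \cite{vG24} defines the differential on a basis.
\end{rem}

\subsection{CoHA module structure}
By \eqref{eq:shuffle}, $\cH_Q=M_0$ is a subalgebra of $\cH_{Q^\TU}$, and it acts on each $M_n$ by right multiplication. The module structure of \cite{vG24} on $\oH_{Q^\TU}$ is this action on the second factor of \eqref{eq:tensor}.

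\begin{thm}\label{thm:module}
This action is well defined and commutes with $\dd$. The complexes of Theorem~\ref{thm:complex} are homotopy equivalent, hence quasi-isomorphic, to $\cH_Q$ as complexes of graded right $\cH_Q$-modules.
\end{thm}
\begin{proof}
For $f\in M_n$ and $g\in M_0$, every term of \eqref{eq:shuffle} assigns the whole alphabet $W$ to $f$. Hence $(sf)\cdot g=s(f\cdot g)$ for $s\in\Lambda_n$, and the action on \eqref{eq:tensor} is well defined. It preserves each summand, and it commutes with $\dd\otimes\id$ and $\hh\otimes\id$ because these act on the other factor. So the decomposition and the contraction in Theorem~\ref{thm:complex} are $\cH_Q$-linear. If $Q$ is symmetric then so is $Q^\TU$, and the action also respects the $\bbZ$-grading.
\end{proof}

\end{document}
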